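\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newcommand{\bfi}{\bfseries\itshape}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ts}{\tilde s}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pf}{\noindent{\bf Proof.\,} }
\newcommand{\eop}{\quad$\blacksquare$\medskip}

\begin{document}

\title{A Converse to the Euler--Poincar\'e Theorem\\
with Applications to Continuum Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euler--Poincar\'e theorem of Holm, Marsden and Ratiu determines the Eulerian
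equations of a continuum whose Lagrangian is invariant under particle relabelling.
We drop the invariance hypothesis, and assume only that the equation of motion is a
local expression in the velocity and in a list of advected covariant tensors,
subject to a regularity condition at zero density. The dimension and the number of
derivatives are arbitrary. We prove that such an equation is variational if and only
if it is an Euler--Poincar\'e equation corrected by three explicit stresses. The
stresses are uniquely determined, and each comes from an explicit local Lagrangian
that is not invariant. If the mass density is positive, two of them can be absorbed
into the reduced Lagrangian, and we show that the third cannot. It follows that in
three dimensions every variational model of gas dynamics or elasticity in this class
is Euler--Poincar\'e and has a Kelvin--Noether theorem. Magnetohydrodynamics has
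exactly one exceptional term. It is a compressible form of a stress introduced by
Billig, and it derives from a Wess--Zumino--Witten Lagrangian for the deformation
gradient.
\end{abstract}

\tableofcontents

\section{History and Background}

Poincar\'e [1901] wrote the equations of mechanics on a Lie algebra, and Arnold
[1966] showed how ideal fluids fit into this picture. Holm, Marsden and Ratiu [1998]
extended the picture to Lagrangians that depend on advected parameters. Their
theorem is now a standard way of building continuum models: one chooses a Lagrangian
in Eulerian variables and reads off the equation of motion. This paper determines
which variational models that procedure misses.

\paragraph{The Euler--Poincar\'e equations for continua.}
Let $\eta_t$ be a path of diffeomorphisms of a domain $\cD$ and let $a_0$ be a
tensor field on the reference configuration. The Eulerian variables are
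$u=\dot\eta\circ\eta^{-1}$ and $a=\eta_*a_0$, so that $\partial_ta=-\pounds_ua$.
A variation $\delta\eta=\xi\circ\eta$ induces
\begin{equation}\label{lin}
\delta_\xi u=\partial_t\xi+[u,\xi],\qquad \delta_\xi a=-\pounds_\xi a,
\end{equation}
where $[u,\xi]=u\cdot\nabla\xi-\xi\cdot\nabla u$. A Lagrangian that is invariant
under relabelling can be written in terms of $(u,a)$, say as $\int\ell(u,a)\,d^nx$.
Theorem 6.1 of Holm, Marsden and Ratiu [1998] gives the variation of its action as
$\iint\EP(\ell)\cdot\xi\,d^nx\,dt$, where
\begin{equation}\label{ep}
\EP(\ell)=-\Big(\frac{\partial}{\partial t}+\pounds_u\Big)\frac{\delta\ell}{\delta u}
+\frac{\delta\ell}{\delta a}\diamond a,
\qquad
\int(v\diamond a)\cdot\xi=-\int v\cdot\pounds_\xi a .
\end{equation}
The same formula holds if $\ell$ contains time derivatives of $u$, provided that
$\delta\ell/\delta u$ is taken in space and time.

\paragraph{An example on the line.}
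Invariance of the Lagrangian is sufficient for the equations to close in Eulerian
variables, but it is not necessary. In one dimension put
$\varphi=\log(\partial\eta/\partial X)$ and consider
\[
L=\frac12\int u^2\,dx+\frac12\int\dot\varphi\,\varphi_X\,dX .
\]
A relabelling changes the second term by a time derivative. Hamilton's principle
gives the KdV equation $u_t+3uu_x=u_{xxx}$. The dispersive term is not of the form
(\ref{ep}) for any local $\ell(u)$. It reflects the Virasoro extension of the Lie
algebra of vector fields; see Ovsienko and Khesin [1987] and, for the action,
Alekseev and Shatashvili [1989]. We want to know all terms of this kind.

\paragraph{More History.}
For finite dimensional groups, the passage from invariant equations to an invariant
Lagrangian is obstructed by Lie algebra cohomology; see L\'evy-Leblond [1969] and
Crampin and Mestdag [2008]. For field theories, the general framework is the
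invariant variational bicomplex of Anderson [1988] and Anderson and Pohjanpelto
[1995]. Fluid Lagrangians that are invariant only up to a total derivative were
constructed by Dubovsky, Hui and Nicolis [2014] and Geracie and Son [2014].
Delacr\'etaz, Nicolis, Penco and Rosen [2015] searched for such terms systematically
in relativistic media. They worked with a finite dimensional subgroup of the
relabelling group, and noted that this may overlook some terms.

The closest results are algebraic. The cohomology of formal vector fields was
computed by Gelfand and Fuks [1970]; see Fuks [1986] for coefficients in tensor
modules and Williams [2024] for local cohomology with trivial coefficients. The
Virasoro cocycle has two analogues in higher dimensions, with values in one-forms
modulo exact forms (Eswara Rao and Moody [1994], Larsson [2000]). Billig and Neeb
[2008] computed the second cohomology with values in forms modulo exact forms, and
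Billig [2003] integrated the two cocycles to the group by means of the Jacobian
matrix. Billig [2005] used one of them to add an asymmetric stress to incompressible
MHD. In the language of continua, these works treat forces that are independent of
the advected field or linear in it. To our knowledge, no converse of the
Euler--Poincar\'e theorem was available for nonlinear equations with advected
tensors.

\paragraph{Goals of this Paper.}
Our first goal is to prove such a converse. We show that a local equation of motion
$E(u,a)=0$ is variational exactly when
\[
E_i=\EP(\ell)_i-\partial_iP
+\partial_i\Big(W\cdot\nabla\dv u+\tfrac12\dv W\,\dv u\Big)
+\partial_j\big(Z\cdot\nabla\,\partial_iu^j\big).
\]
Here $P$, $W$ and $Z$ are the components of an $n$-form, an $(n-1)$-form and an exact
$(n-1)$-form, each built from the advected fields by exterior algebra. The cocycles
behind the last two terms are the known ones just mentioned. The new assertions are
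that the list is complete at every differential order, that the decomposition is
unique, and that each term has a local material Lagrangian.

Our second goal is to decide which of the three terms remain when the mass density is
positive, and so to obtain the Kelvin--Noether theorem without assuming an invariant
Lagrangian.

The tools are classical. The invariant theory in \S2 follows the method of Gelfand
and Fuks. The descent argument and the change of generators in \S3 are adapted from
the theory of gravitational anomalies (Brandt, Dragon and Kreuzer [1990]; Barnich,
Brandt and Henneaux [2000]). We prove the versions that we need.

\paragraph{Outline of the remainder of this paper.}
Section 2 computes the cohomology of formal vector fields with coefficients in
functions of the advected tensors. Section 3 states and proves the main theorem.
Section 4 treats positive density and circulation, and section 5 works out the
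standard continuum theories. The appendix adds the terms that the topology of the
domain can contribute.

\section{Advected Tensors and Formal Vector Fields}

\paragraph{Advected Parameters.}
Fix $n\ge1$. The parameter $a=(a^1,\dots,a^N,S)$ is a finite, possibly empty, list
of covariant tensor fields. Each $a^\nu$ is a differential form, and $S$ collects
tensors whose totally skew part is zero. Any list of covariant tensors can be split
in this way. Densities are regarded as $n$-forms, and the scalars among the $a^\nu$
are denoted collectively by $b$. This covers the entropy, magnetic potential,
magnetic flux, mass density and Cauchy--Green tensor, which are the advected fields
in \S7 of Holm, Marsden and Ratiu [1998]. We write $a_J=\partial_Ja$ for a spatial
multi-index $J$.

\paragraph{Local Functions.}
A {\bfi smooth local function} is a smooth function of $x$ and of finitely many of
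the variables $a_J$ and $\partial_J\partial_t^mu$, defined for all values of these
variables. We let $\cF$ be one of the following two algebras.
\begin{itemize}
\item The algebra of smooth local functions.
\item If one of the $n$-forms is singled out as a mass density $\rho>0$, the algebra
of finite sums
\[
f_0+\sum_k\rho^{\gamma_k}f_k,\qquad \gamma_k\ge1 \text{ real}.
\]
Here $f_0$ is a smooth local function, and $f_k$ is a smooth function of the same
variables and of finitely many $\partial_J\log\rho$ with $|J|\ge1$.
\end{itemize}
The first choice corresponds to a parameter that ranges over a whole vector space, as
in the original theorem. The second also admits polytropic pressure laws and
Korteweg stresses such as $\rho\,\nabla\nabla\log\rho$.

\paragraph{Advected Forms.}
Let $\cA=\bigoplus_k\cA^k$ be the free graded commutative algebra, over the smooth
functions of $b$, generated by the symbols $a^\nu$ of positive degree and all the
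symbols $da^\nu$. It has the obvious differential $d$. By the usual homotopy, its
cohomology is $\R$ in degree zero. An element of $\cA^k$ represents a $k$-form that
is advected whenever $a$ is. The proof of Lemma \ref{inv} shows that for $k\le n$
distinct elements represent distinct local expressions. We put $\cA^k=0$ for $k<0$.

\paragraph{The Gelfand--Fuks Complex.}
Introduce anticommuting symbols $\theta^i_J$ of degree one, symmetric in their lower
indices, with $J$ possibly empty. Let $C$ be the algebra of polynomials in these
symbols whose coefficients lie in $\cF$ and depend only on the $a_J$. Let $D_k$ be
the even derivation that appends the index $k$. Define an odd derivation $\ts$,
commuting with the $D_k$, by
\begin{equation}\label{gf}
\ts\,\theta^i=\theta^k\theta^i_k,\qquad \ts\,a=\pounds_\theta a,
\end{equation}
where the Lie derivative is given by its coordinate formula. This is the cochain
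complex of the Lie algebra of formal vector fields with coefficients in functions of
the jets of $a$. In particular $\ts^2=0$.

The matrices $\omega=(\theta^i_j)$ and $\Omega=(\theta^k\theta^i_{jk})$ satisfy
$\Omega=\ts\omega+\omega^2$. For $1\le j\le n$ put
\[
c_j=\tr\Omega^j,\qquad
h_j=j\int_0^1\tr\Big(\omega\big(\tau\Omega+(\tau^2-\tau)\omega^2\big)^{j-1}\Big)d\tau .
\]
The transgression formula of Chern and Simons [1974] gives $\ts h_j=c_j$. Note that
$h_1=\tr\omega$. For $\sigma\in\cA$, let $\hat\sigma\in C$ be obtained by replacing
each $dx^i$ by $\theta^i$. The terms containing $\omega$ cancel in $\ts\hat\sigma$,
and so $\ts\hat\sigma=\widehat{d\sigma}$.

Now regard $h_j$ and $c_j$ as free generators, of degrees $2j-1$ and $2j$, and form
\[
\tilde\cK=\Lambda(h_1,\dots,h_n)\otimes\R[c_1,\dots,c_n]\otimes\cA,
\qquad dh_j=c_j .
\]
Its cohomology is $\R$ in degree zero. Assign {\bfi $\theta$-degree} $0$ to $h_j$,
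$j$ to $c_j$, and $k$ to $\cA^k$. Let $I$ be the ideal spanned by the monomials of
$\theta$-degree greater than $n$, and put $\cK=\tilde\cK/I$. A product of more than
$n$ factors $\theta^i$ is zero, so the formulas above define a chain map
$\Phi:\cK\to C$.

\paragraph{Weights.}
Give $\theta^i_J$ the weight $|J|-1$. If $a$ is a tensor of rank $r$, give $a_J$ the
weight $|J|+r$. The only variables of negative weight are the $n$ symbols $\theta^i$,
and the only even variables of weight zero are the scalars $b$. Let $C_0\subset C$
consist of the polynomials of weight zero with coefficients that are smooth functions
of $b$. The image of $\Phi$ lies in $C_0$.

\begin{lem}\label{weight}
The inclusion $C_0\to C$ induces an isomorphism in cohomology.
\end{lem}

\pf For $0<\lambda\le1$, let $T_\lambda$ multiply each variable of weight $w$ by
$\lambda^w$. It commutes with $\ts$. Let $\iota$ be the odd derivation with
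$\iota\theta^i_j=\delta^i_j$ that kills all other variables. By (\ref{gf}), the
derivation $\ts\iota+\iota\ts$ multiplies each variable by its weight. Hence
$\lambda\,dT_\lambda/d\lambda=(\ts\iota+\iota\ts)T_\lambda$.

We claim that each $z\in C$ can be written as
\begin{equation}\label{taylor}
z=\sum_{w=-n}^0z_w+z_+,
\end{equation}
where $z_w$ is a polynomial of weight $w$ with coefficients smooth in $b$,
$T_\lambda z_+=O(\lambda^\varepsilon)$ for some $\varepsilon>0$, locally uniformly
with all derivatives, and $\int_0^1T_\lambda z_+\,d\lambda/\lambda\in C$. It is
enough to take $z=f\mu$, with $\mu$ a monomial in the $\theta^i_J$ of weight
$g\ge-n$. If $f$ is a smooth local function, the claim is Taylor's formula for
$T_\lambda f$ at $\lambda=0$. If $f=\rho^\gamma f_1$, then
$T_\lambda z=\lambda^{n\gamma+g}\rho^\gamma(T_\lambda f_1)\mu$, where $T_\lambda f_1$
is smooth up to $\lambda=0$. The exponent is positive, so that $z=z_+$, unless
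$\gamma=1$ and $g=-n$. In that case we take $z_0=\rho\,(T_0f_1)\mu$, and $T_0f_1$ is
a function of $b$.

The $z_w$ are determined by the behavior of $T_\lambda z$ as $\lambda\to0$, so the
decomposition commutes with $\ts$. If $z$ is a cocycle, then
$z_w=\ts(\iota z_w/w)$ for $w<0$, and
$z_+=\ts\iota\int_0^1T_\lambda z_+\,d\lambda/\lambda$. Thus $z$ is cohomologous to
$z_0$. Finally, $z_0=\ts y$ implies $z_0=\ts y_0$. \eop

Write $C_0=\Lambda(\theta^i_j)\otimes M$, where $M$ consists of the elements that do
not contain $\omega$. A monomial of weight zero has total positive weight at most
$n$. So $M$ is the tensor product of the smooth functions of $b$ with a finite
dimensional tensor representation of $\mathfrak{gl}(n)$.

\begin{lem}\label{inv}
The map $\Phi$ sends $(\R[c_1,\dots,c_n]\otimes\cA)_{\theta\text{-degree}\,\le n}$
isomorphically onto the space $M^{\mathfrak{gl}(n)}$ of invariants.
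\end{lem}

\pf By the first fundamental theorem of invariant theory (Weyl [1939]), the
invariants are spanned by complete contractions of upper with lower indices.
Consider such a contraction with $r$ factors $\theta^i_J$, $|J|\ge2$. The lower
indices of such a factor are symmetric, so at most one of them can be contracted with
an anticommuting $\theta^k$. Each of these factors therefore uses at least $|J|-1$ of
the remaining upper indices, of which there are only $r$. It follows that $|J|=2$ in
every factor, and that these factors make up a product of traces of powers of
$\Omega$. It also follows that every index of every $a_J$ is contracted with a
$\theta^k$. Total antisymmetrization kills the jets of $S$ and all $a^\nu_J$ with
$|J|\ge2$. What remains is $\hat a^\nu$ and $\widehat{da^\nu}$. This proves
surjectivity.

The values of the $a^\nu$ and $da^\nu$ at a point can be prescribed independently. By
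scaling them, a linear relation splits into relations $q\,\hat Y=0$, where $Y$ is a
monomial in the generators of $\cA$ and $q$ is a polynomial in the $c_j$ with
coefficients depending on $b$. Let $c_{j_1}\cdots c_{j_r}$ be a monomial occurring in
$q$. Choose disjoint blocks in $\{1,\dots,n\}$, one for each factor of
$c_{j_1}\cdots c_{j_r}Y$, with size equal to the $\theta$-degree of that factor. To
each generator in $Y$ assign the sum, over its blocks, of the products of the
$\theta^i$ in the block. On a block $(i_1,\dots,i_j)$ belonging to a factor $c_j$,
put
\begin{equation}\label{test}
\theta^{\,i_{k+1}}_{\,i_ki_k}=\tau_j\,\epsilon_{i_k}\qquad(k \bmod j),
\end{equation}
with real parameters $\tau_j$ and new anticommuting symbols $\epsilon_i$. Set all
other $\theta^i_{jk}$ equal to zero. The entries of $\Omega$ have square zero, so
\[
c_m=m\,\tau_m^m\sum_{c\text{-blocks of size }m}\ \prod_{i\in\text{block}}\theta^i\epsilon_i .
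\]
Different monomials in the $c_j$ give different monomials in the $\tau_j$, and the
chosen monomial times $\hat Y$ is not zero. So its coefficient vanishes. \eop

\begin{thm}\label{coh}
The map $\Phi:\cK\to C$ induces an isomorphism in cohomology. Moreover,
$H^0(\cK)=\R$, $H^q(\cK)=0$ for $0<q<n$, and the following maps are isomorphisms:
\begin{align*}
\cA^n/d\cA^{n-1}&\to H^n(\cK), & p&\mapsto p,\\
\cA^n&\to H^{n+1}(\cK), & p&\mapsto h_1p,\\
\cA^{n-1}\oplus d\cA^{n-2}&\to H^{n+2}(\cK), & (\beta,d\alpha)&\mapsto h_1c_1\beta+c_2\alpha .
\end{align*}
\end{thm}

\pf Filter $C_0$ by the degree in $M$. The part of $\ts$ that preserves this degree
is the differential of $\mathfrak{gl}(n)$ with coefficients in $M$. For a reductive
Lie algebra $\mathfrak g$ and a finite dimensional semisimple module $V$, one has
$H^*(\mathfrak g;V)=H^*(\mathfrak g)\otimes V^{\mathfrak g}$ (Hochschild and Serre
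[1953]). Also $H^*(\mathfrak{gl}(n))$ is the exterior algebra on
$\tr\omega,\tr\omega^3,\dots,\tr\omega^{2n-1}$ (Fuks [1986]). Filter $\cK$ by the
degree of the factors other than the $h_j$. The differential of $\cK$ raises this
degree, and the leading part of $\Phi(h_j)$ is a nonzero multiple of
$\tr\omega^{2j-1}$. By Lemma \ref{inv}, $\Phi$ is an isomorphism on the first terms
of the two spectral sequences. The filtrations are finite, so Lemma \ref{weight}
gives the first assertion.

Since $\tilde\cK$ has no cohomology in positive degree, $d$ induces isomorphisms
$H^q(\cK)\cong H^{q+1}(I)$ for $q\ge1$. The ideal $I$ is zero in degrees at most $n$,
and
\begin{align*}
I^{n+1}&=\cA^{n+1},\\
I^{n+2}&=\cA^{n+2}\oplus h_1\cA^{n+1}\oplus c_1\cA^n,\\
I^{n+3}&=\cA^{n+3}\oplus h_1\cA^{n+2}\oplus c_1\cA^{n+1}\oplus h_1c_1\cA^n
\oplus c_1^2\cA^{n-1}\oplus c_2\cA^{n-1},
\end{align*}
the last summand being absent if $n=1$. This settles the degrees $q\le n$.

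Take a cocycle in $I^{n+2}$ with last term $c_1p$, and subtract $d(h_1p)$. The result
$\sigma+h_1\sigma'$ is closed only if $\sigma'=0$ and $d\sigma=0$, and then it lies
in $dI$. No element of $dI^{n+1}$ contains $c_1$, so $p$ is determined by the class.

Take a cocycle in $I^{n+3}$ containing the terms $c_1\sigma_1$ and $c_1^2\beta$.
Subtract $d(h_1c_1\beta)$ and the element $d(h_1\sigma_1)$ of $dI$. What remains has
the form $\sigma+h_1\sigma'+h_1c_1\sigma''+c_2\gamma$. It is closed only if
$\sigma'=\sigma''=0$ and $d\sigma=d\gamma=0$. Then $\sigma\in dI$ and
$c_2\gamma=d(c_2\alpha)$ for some $\alpha\in\cA^{n-2}$. No element of $dI^{n+2}$
contains $c_1^2$ or $c_2$, so $\beta$ and $d\alpha$ are determined by the class. \eop

\section{The Converse of the Euler--Poincar\'e Theorem}

\paragraph{The Setting.}
The theorem uses the following data.
\begin{itemize}
\item The domain $\cD$ is a connected open subset of $\R^n$ or a flat torus. It has a
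finite good cover, that is, a finite open cover whose nonempty intersections are
diffeomorphic to $\R^n$. A bounded domain with smooth boundary is an example. Until
the appendix we assume $H^1(\cD;\R)=H^2(\cD;\R)=0$.
\item A motion is a smooth path $\eta_t$ of orientation preserving diffeomorphisms
of $\cD$. Variation fields $\xi,\zeta$ have compact support in $\cD\times\R$.
\item $E$ is a one-form density with components $E_i\in\cF$. Time derivatives of $a$
are always eliminated by $\partial_ta=-\pounds_ua$.
\item A {\bfi material action} is a functional $\mathfrak S(\eta;a_0)$. Only its
increments under compactly supported changes of the motion need be defined, and these
must be smooth along smooth finite dimensional families. Neither locality nor
invariance is required. We call $E$ its {\bfi Euler--Lagrange expression} if
$\delta_\xi\mathfrak S=\iint E(u,a)\cdot\xi\,d^nx\,dt$ for all $\eta$, $a_0$ and
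$\xi$.
\end{itemize}

\paragraph{Three Exceptional Terms.}
For $p\in\cA^n$, $\beta\in\cA^{n-1}$ and $\alpha\in\cA^{n-2}$, define components by
\[
p=P\,d^nx,\qquad dx^k\wedge\beta=W^kd^nx,\qquad
dx^j\wedge dx^k\wedge\alpha=N^{jk}d^nx,\qquad Z^j=\partial_kN^{jk}.
\]
Then $dx^j\wedge d\alpha=Z^jd^nx$ and $\dv Z=0$. Define the forces
\begin{equation}\label{forces}
\begin{aligned}
(\ff_p)_i&=-\partial_iP,\\
(\ff_\beta)_i&=\partial_i\big(W\cdot\nabla\dv u+\tfrac12\dv W\,\dv u\big),\\
(\ff_\alpha)_i&=\partial_j\big(Z\cdot\nabla\,\partial_iu^j\big).
\end{aligned}
\end{equation}
Let $F=\partial\eta/\partial X$ be the deformation gradient, and put
\[
\varphi=\log\det F,\qquad \Gamma_t=F^{-1}\dot F,\qquad
\Gamma_k=F^{-1}\partial F/\partial X^k .
\]
With a subscript $0$ denoting evaluation on $a_0$, define the Lagrangians
\begin{equation}\label{lags}
\begin{aligned}
L_p&=\int P_0\,\varphi\,d^nX,\qquad
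L_\beta=\frac12\int\dot\varphi\;W_0\cdot\nabla_X\varphi\,d^nX,\\
L_\alpha&=\frac12\int\Big(Z_0^k\tr(\Gamma_t\Gamma_k)
-N_0^{jk}\tr(\Gamma_t\Gamma_j\Gamma_k)\Big)d^nX .
\end{aligned}
\end{equation}
The last one has the structure of the chiral Wess--Zumino--Witten Lagrangian (compare
Witten [1984] and Alekseev and Shatashvili [1989]), with $F$ as the group valued
field. Finally, put $L_\ell=\int\ell(u,a)\,d^nx$.

\begin{thm}[Converse Euler--Poincar\'e Theorem.]\label{main}
In this setting, the four statements below are equivalent.
\begin{enumerate}
\item[{\bf i}] $E$ is the Euler--Lagrange expression of some material action.
\item[{\bf ii}] For all motions, all $a_0$ and all $\xi,\zeta$, the variations
{\rm(\ref{lin})} satisfy the Helmholtz identity
\begin{equation}\label{helm}
\iint\big(\delta_\xi E\cdot\zeta-\delta_\zeta E\cdot\xi-E\cdot[\xi,\zeta]\big)\,d^nx\,dt=0 .
\end{equation}
\item[{\bf iii}] There are $\ell\in\cF$, $p\in\cA^n$, $\beta\in\cA^{n-1}$ and
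$\alpha\in\cA^{n-2}$ such that
\begin{equation}\label{normal}
E=\EP(\ell)+\ff_p+\ff_\beta+\ff_\alpha .
\end{equation}
\item[{\bf iv}] For some such $\ell,p,\beta,\alpha$, $E$ is the Euler--Lagrange
expression of $\int(L_\ell+L_p+L_\beta+L_\alpha)\,dt$.
\end{enumerate}
The forms $p$, $\beta$ and $d\alpha$ are uniquely determined by $E$. In particular,
$E=\EP(\ell)$ for some $\ell\in\cF$ exactly when all three vanish. If $E$ contains no
time derivative of $u$ beyond the first, then $\ell$ can be chosen to contain no time
derivative of $u$.
\end{thm}

\pf We begin with the equivalence of {\bf iii} and {\bf iv}, which is a computation
of three variations. Since $p$, $\beta$ and $\alpha$ are advected, $P_0\,d^nX$ goes
over into $P\,d^nx$, and $(W_0\cdot\nabla_X)\,d^nX$ into $(W\cdot\nabla)\,d^nx$. The
same holds for $Z$. Also $\delta\varphi=(\dv\xi)\circ\eta$ and
$\dot\varphi=(\dv u)\circ\eta$. After an integration by parts in time,
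\begin{align}
\delta\!\int\! L_p\,dt&=\iint P\dv\xi=\iint\ff_p\cdot\xi,\label{v1}\\
\delta\!\int\! L_\beta\,dt&=\frac12\iint\big(\dv u\;W\!\cdot\!\nabla\dv\xi
-\dv\xi\;W\!\cdot\!\nabla\dv u\big)=\iint\ff_\beta\cdot\xi.\label{v2}
\end{align}
For $L_\alpha$, put $\Sigma=F^{-1}\delta F$. With $\mu,\nu$ running over $t$ and the
$X^k$, we have
\[
\delta\Gamma_\mu=\partial_\mu\Sigma+[\Gamma_\mu,\Sigma],\qquad
\partial_\mu\Gamma_\nu-\partial_\nu\Gamma_\mu+[\Gamma_\mu,\Gamma_\nu]=0 .
\]
The commutators with $\Sigma$ drop out of the traces. Since $\dv Z_0=0$,
\[
\delta\iint Z_0^k\tr(\Gamma_t\Gamma_k)
=-\iint Z_0^k\tr\Sigma\big(2\dot\Gamma_k+[\Gamma_t,\Gamma_k]\big).
\]
The cyclic sum of $\partial_t[\Gamma_j,\Gamma_k]$ is zero, and therefore
\[
\delta\tr\Gamma_t[\Gamma_j,\Gamma_k]=\partial_t\tr\Sigma[\Gamma_j,\Gamma_k]
+\partial_j\tr\Sigma[\Gamma_k,\Gamma_t]+\partial_k\tr\Sigma[\Gamma_t,\Gamma_j].
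\]
Contracting with $\frac12N_0^{jk}$ and integrating by parts gives
\[
\delta\iint N_0^{jk}\tr(\Gamma_t\Gamma_j\Gamma_k)
=-\iint Z_0^k\tr\Sigma[\Gamma_t,\Gamma_k].
\]
The commutator terms cancel in $L_\alpha$. Now $F\Sigma F^{-1}=(\nabla\xi)\circ\eta$
and $F\dot\Gamma_kF^{-1}=\partial_k(\dot FF^{-1})=\partial_k((\nabla u)\circ\eta)$.
Hence
\begin{equation}\label{v3}
\delta\!\int\! L_\alpha\,dt=-\iint Z_0^k\tr(\Sigma\dot\Gamma_k)
=-\iint Z^k\,\partial_j\xi^i\,\partial_k\partial_iu^j=\iint\ff_\alpha\cdot\xi .
\end{equation}
Together with (\ref{ep}), this proves that {\bf iii} and {\bf iv} are equivalent.

Clearly {\bf iv} implies {\bf i}. To see that {\bf i} implies {\bf ii}, evaluate
$\mathfrak S$ on $\exp(\varepsilon'\zeta_t)\circ\exp(\varepsilon\xi_t)\circ\eta_t$.
Taken in one order, the mixed derivative at the origin is
$\iint\delta_\xi E\cdot\zeta$. Taken in the other, it is
$\iint(\delta_\zeta E\cdot\xi+E\cdot[\xi,\zeta])$.

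It remains to show that {\bf ii} implies {\bf iii}, and to prove the last assertions.

\paragraph{The bicomplex.}
Let $\cB$ be the algebra over $\cF$ generated by anticommuting symbols
$dt$, $dx^i$ and $\xi^i_{J,m}$. The last of these stand for the derivatives
$\partial_J\partial_t^m\xi^i$ of a variation field. An element of $\cB^{g,k}$ is of
degree $g$ in the $\xi^i_{J,m}$ and is a $k$-form on space-time. It may be viewed as
a skew multilinear local expression in $g$ variation fields.

Let $D_i$ and $D_t$ be the total derivatives, with $D_ta=-\pounds_ua$, and put
$d=dx^iD_i+dt\,D_t$. Let $s$ be the odd derivation that commutes with the total
derivatives, kills $x$, $dx$ and $dt$, and satisfies
\[
su=\dot\xi+[u,\xi],\qquad sa=-\pounds_\xi a,\qquad s\xi=-\xi\cdot\nabla\xi .
\]
This is compatible with $D_ta=-\pounds_ua$, because
$[\pounds_u,\pounds_\xi]=\pounds_{[u,\xi]}$. The variations (\ref{lin}) satisfy
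$[\delta_\xi,\delta_\zeta]=\delta_{[\xi,\zeta]}$, so $s^2=0$. Thus $\ts=s+d$ is a
differential. The algebra $\cF$ is preserved by these operations, since $\log\rho$
has variation $-\xi\cdot\nabla\log\rho-\dv\xi$, and similarly for its time
derivative. We write $\vol=dt\,d^nx$.

\begin{lem}\label{poinc}
If $g\ge1$ and $k\le n$, every $d$-closed element of $\cB^{g,k}$ is $d$-exact. In
particular, it is zero if $k=0$.
\end{lem}

\pf Filter by the total number of derivatives on the $g$ factors $\xi$. The leading
part of $d$ differentiates only these factors, and it is $\cF$-linear. Represent the
derivatives on the $r$th factor by a covector $\pi^{(r)}\in\R^{n+1}$. The leading
part is then exterior multiplication by $\pi^{(1)}+\dots+\pi^{(g)}$. This is the
Koszul complex of $n+1$ independent linear forms in a polynomial ring, which is exact
below the top degree. By averaging over permutations, the same holds on skew
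expressions. So the leading part of a closed element can be removed by subtracting an
exact one, and we conclude by induction on the number of derivatives. \eop

\begin{lem}\label{kunneth}
For any $\cD$ with a finite good cover,
\[
H^*(\cB,\ts)\cong H^*(\cD)\otimes\Lambda(dt)\otimes H^*(\cK).
\]
The isomorphism is induced by $\Phi$ and the substitution
\begin{equation}\label{theta}
\theta^i=dx^i-u^idt-\xi^i,\qquad \theta^i_J=D_J\theta^i .
\end{equation}
\end{lem}

\pf From the definitions, $\ts a=dx^ka_k-dt\,\pounds_ua-\pounds_\xi a=\pounds_\theta a$.
In $\ts(u^idt+\xi^i)$ the two terms containing $\dot\xi$ cancel, and what remains is
\[
(dx^k-\xi^k)(\xi^i_k+u^i_kdt)+u^k\xi^i_k\,dt=\theta^k(\xi^i_k+u^i_kdt)=-\theta^k\theta^i_k .
\]
So (\ref{gf}) holds, and (\ref{theta}) embeds $C$ in $\cB$ as a subcomplex.

Write $u_{J,m}=\partial_J\partial_t^mu$ and $v_{J,m}=\ts u_{J,m}$. Then
$v_{J,m}-\xi_{J,m+1}$ is a linear combination of $dx$, $dt$ and the $\xi_{J',m'}$
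with $m'\le m$, whose coefficients are polynomials in the jets of $u$. Hence
$dx,\,dt,\,\theta_J,\,v_{J,m}$ is another system of odd generators. In these
generators the differential is given by (\ref{gf}) and by
\[
\ts x=dx,\qquad \ts u_{J,m}=v_{J,m},\qquad \ts(dx)=\ts(dt)=\ts v_{J,m}=0 .
\]
So the variables $(x,u_{J,m})$ enter through their de Rham complex, with the other
variables as parameters. If $\cD$ is diffeomorphic to $\R^n$, the Poincar\'e homotopy
in these variables preserves $\cF$ and retracts $\cB$ onto $\Lambda(dt)\otimes C$.
By Theorem \ref{coh}, the product map from
$\{\text{forms on }\cD\}\otimes\Lambda(dt)\otimes\cK$ to $\cB$ is then an isomorphism
in cohomology. Both complexes admit partitions of unity in $x$, and so have
Mayer--Vietoris sequences. The general case follows from the five lemma, by induction
on the size of a good cover, as in Bott and Tu [1982, \S5]. \eop

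\paragraph{The exceptional cocycles.}
Since $H^1(\cD)=H^2(\cD)=0$, Lemma \ref{kunneth} and Theorem \ref{coh} show that
every class in $H^{n+2}(\cB,\ts)$ is represented by
\begin{equation}\label{z}
z=dt\,h_1\hat p+\tfrac12h_1c_1\hat\beta+\tfrac12c_2\hat\alpha,
\end{equation}
with unique $p$, $\beta$ and $d\alpha$. We compute its component in $\cB^{1,n+1}$.
With $\Theta=\theta^1\cdots\theta^n$,
\begin{gather*}
\hat p=P\Theta,\qquad h_1c_1\hat\beta=-W^kh_1(D_kh_1)\Theta,\qquad
c_2\hat\alpha=-N^{kl}\tr(D_k\omega\,D_l\omega)\Theta,\\
\omega=-(\nabla u\,dt+\nabla\xi).
\end{gather*}
Only $\Theta$ contains the $dx^i$, so it must contribute $d^nx$. The required
component is therefore $\vol$ times
\[
P\dv\xi+\tfrac12\big(\dv u\;W\!\cdot\!\nabla\dv\xi-\dv\xi\;W\!\cdot\!\nabla\dv u\big)
-N^{kl}\,\partial_k\partial_j\xi^i\,\partial_l\partial_iu^j .
\]
Integrate the last term by parts in $x^k$, using $\partial_kN^{kl}=-Z^l$, and compare
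with (\ref{v1})--(\ref{v3}). We find
\begin{equation}\label{lead}
z^{1,n+1}\equiv(\ff_p+\ff_\beta+\ff_\alpha)\cdot\xi\;\vol\pmod{d\cB^{1,n}} .
\end{equation}

\paragraph{Existence of the decomposition.}
Assume {\bf ii}, and put $e_1=E\cdot\xi\,\vol$. The value of $se_1$ on a pair
$(\xi,\zeta)$ is the integrand of (\ref{helm}). Integrating by parts, write this
integrand as $\zeta\cdot\Pi(\xi)+D_\mu J^\mu(\xi,\zeta)$, where $\Pi$ is a
differential operator with coefficients in $\cF$. Every finite jet of $(u,a)$ is
attained by some motion and some $a_0$, so (\ref{helm}) forces $\Pi=0$. After
antisymmetrizing $J^\mu$, we obtain $e_2\in\cB^{2,n}$ with $se_1+de_2=0$.

Now $d(se_2)=s^2e_1=0$, so Lemma \ref{poinc} gives $e_3$ with $se_2+de_3=0$.
Continuing in this way, we reach $e_{n+2}\in\cB^{n+2,0}$, and the same lemma gives
$se_{n+2}=0$. Thus $e=e_1+\dots+e_{n+2}$ is an $\ts$-cocycle. Hence $e=z+\ts y$, with
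$z$ as in (\ref{z}). Write the component of $y$ in $\cB^{0,n+1}$ as $\ell\,\vol$.
Then
\[
e_1\equiv z^{1,n+1}+(s\ell)\,\vol
\equiv\big(\EP(\ell)+\ff_p+\ff_\beta+\ff_\alpha\big)\cdot\xi\;\vol\pmod{d\cB^{1,n}}.
\]
An expression $E'\cdot\xi\,\vol$ is $d$-exact only if $E'=0$. This proves {\bf iii}.

\paragraph{Uniqueness.}
Suppose that $\ff_p+\ff_\beta+\ff_\alpha=\EP(\ell)$. By (\ref{lead}), we can subtract
a coboundary from $z$ so as to remove its component in $\cB^{1,n+1}$. The component
of lowest degree in $\xi$ of the remaining cocycle is $d$-closed. By Lemma
\ref{poinc} it can be removed as well. Repeating this step shows that $z$ is
$\ts$-exact. Therefore $p=\beta=d\alpha=0$.

\paragraph{Time derivatives.}
Write $u_k=\partial_t^ku$. Suppose that $E$, and hence $\EP(\ell)$, contains no $u_k$
with $k\ge2$, and that the highest time derivative in $\ell$ is $u_m$ with $m\ge1$.
Let $\mu$ be the spatial variational derivative of $\ell$ with respect to $u_m$. Let
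$\mu'_k$ be the linearization of $\mu$ in $u_k$, which is a spatial differential
operator.

The terms of $\EP(\ell)$ that contain $u_{2m+1}$ are $\pm\mu'_mu_{2m+1}$. So
$\mu'_m=0$, and $\ell=\mu\cdot u_m+\ell|_{u_m=0}$ up to a spatial divergence. The
terms that contain $u_{2m}$ are then $\pm(\mu'_{m-1}-\mu'^{\,*}_{m-1})u_{2m}$. So
$\mu'_{m-1}$ is formally self-adjoint. By the homotopy formula of the calculus of
variations (Olver [1993, \S5.4]), $\mu$ is the spatial variational derivative with
respect to $u_{m-1}$ of
\[
\Psi=\int_0^1\mu|_{u_{m-1}\to\lambda u_{m-1}}\cdot u_{m-1}\,d\lambda\in\cF .
\]
Up to a spatial divergence, $\ell-D_t\Psi$ does not contain $u_m$, and it has the
same Euler--Poincar\'e expression as $\ell$. Induction on $m$ completes the proof of
Theorem \ref{main}. \eop

\paragraph{Cautionary Remarks.}
The theorem concerns the expression $E$ as it is given. It does not ask whether $E$
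becomes variational after multiplication by some operator. It says nothing about
boundary terms, about constraints such as incompressibility, or about advected
contravariant tensors. The condition $E_i\in\cF$ is used in Lemma \ref{weight}, and
we make no claim for general expressions that are singular at $\rho=0$. By linearity,
however, one may add to $E$ any expression already known to be Euler--Poincar\'e,
such as the pressure force of an arbitrary equation of state.

Also, ``not Euler--Poincar\'e'' always means not of the form (\ref{ep}) in the given
variables. As the KdV equation shows, such an equation may still be a basic
Euler--Poincar\'e equation on a larger Lie algebra.

\section{Positive Density and the Kelvin--Noether Theorem}

In this section $a$ includes a mass density $\rho>0$. It is then natural to allow the
reduced Lagrangian to be any smooth function of $x$ and finitely many jets on the set
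$\rho>0$, with no condition at vacuum. Call the algebra of these functions
$\cF^\infty$.

\begin{thm}\label{pos}
The first two exceptional forces are Euler--Poincar\'e in this wider sense:
\[
\ff_p=\EP(-P\log\rho),\qquad
\ff_\beta=\EP\big(-\tfrac12\dv u\;W\cdot\nabla\log\rho\big).
\]
If $d\alpha\ne0$, there is no $\ell\in\cF^\infty$ with $\ff_\alpha=\EP(\ell)$. Hence
an expression $E$ as in Theorem \ref{main} has a reduced Lagrangian in $\cF^\infty$
if and only if $d\alpha=0$.
\end{thm}

\pf We have $\log\rho\circ\eta=\log\rho_0-\varphi$. So the first Lagrangian differs
from $L_p$ by a term independent of the motion. The second differs from $L_\beta$ by
the time derivative of $-\frac12\int\varphi\,W_0\cdot\nabla_X\log\rho_0\,d^nX$.

Now let $n\ge2$ and suppose $\ff_\alpha=\EP(\ell)$ with $\ell\in\cF^\infty$. Lemma
\ref{poinc} and the change of generators in Lemma \ref{kunneth} hold with
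$\cF^\infty$ in place of $\cF$. As in the proof of uniqueness, $c_2\hat\alpha=\ts y$
for some $y$ with coefficients in $\cF^\infty$. In the new generators, fix $x$ and
set $dx$, $dt$, $u_{J,m}$ and $v_{J,m}$ equal to zero. Then set
\[
\rho=1,\qquad \rho_J=0\quad(|J|\ge1),\qquad \theta^i_{iJ}=0\quad(|J|\ge0),
\]
with summation over $i$. Both operations are chain maps, the second because
$\ts\rho=\theta^k\rho_k+\theta^k_k\rho$ and $\ts\theta^i_i=\theta^k\theta^i_{ik}$.

We arrive at a complex $C'$ whose coefficients are smooth functions of the jets of
the remaining fields. The form $\alpha$ does not involve $\rho$, since its degree is
less than $n$. The maps $T_\lambda$ act on $C'$ and commute with $\ts$. Taking the
weight zero term of the expansion (\ref{taylor}), we see that $c_2\hat\alpha$ is
exact in $C'_0=\Lambda(\mathfrak{sl}(n)^*)\otimes M'$. Here $M'$ is the quotient, by
the relations $\theta^i_{iJ}=0$, of the space $M$ formed from the remaining fields.

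Scalar matrices act trivially in weight zero. By complete reducibility, the
$\mathfrak{sl}(n)$-invariants of $M'$ are therefore the images of the invariants in
Lemma \ref{inv}. The image of $c_1$ is zero. The monomials without $c_1$ remain
independent, because (\ref{test}) satisfies $\theta^i_{ik}=0$ when all $c$-blocks
have size at least two. Moreover $H^*(\mathfrak{sl}(n))$ is the exterior algebra on
$\tr\omega^3,\dots,\tr\omega^{2n-1}$. The spectral sequence argument of Theorem
\ref{coh} now shows that $C'_0$ has the cohomology of $\cK'=\tilde\cK'/I'$. The prime
indicates that $\rho$, $h_1$ and $c_1$ are omitted.

So $c_2\alpha$ is exact in $\cK'$, which implies $c_2\,d\alpha\in d(I')^{n+2}$. But
$(I')^{n+2}\subset\cA^{n+2}$, and the differentials of its elements do not contain
$c_2$. Hence $d\alpha=0$. \eop

\begin{thm}[Kelvin--Noether.]\label{kn}
Let $E$, with components in $\cF$, be the Euler--Lagrange expression of any material
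action. With the notation of {\rm(\ref{normal})}, put
\[
\bar\ell=\ell-P\log\rho-\tfrac12\dv u\;W\cdot\nabla\log\rho,\qquad
m=\frac{\delta\bar\ell}{\delta u}.
\]
Then for every smooth solution of $E=0$ and every loop $\gamma_t$ carried by the
flow,
\[
\frac{d}{dt}\oint_{\gamma_t}\frac m\rho
=\oint_{\gamma_t}\frac1\rho\Big(\frac{\delta\bar\ell}{\delta a}\diamond a+\ff_\alpha\Big).
\]
\end{thm}

\pf By Theorems \ref{main} and \ref{pos}, the equation of motion is
\[
(\partial_t+\pounds_u)m=\frac{\delta\bar\ell}{\delta a}\diamond a+\ff_\alpha .
\]
Divide by the advected density, and use
$\frac d{dt}\oint_{\gamma_t}\sigma=\oint_{\gamma_t}(\partial_t+\pounds_u)\sigma$ for
one-forms $\sigma$. \eop

\section{Applications to Continua}

To apply the theorems, one only has to list the advected forms of degrees $n$, $n-1$
and $n-2$. Throughout this section, a {\bfi variational model} is an expression $E$
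that satisfies the equivalent conditions of Theorem \ref{main}.

\paragraph{Camassa--Holm type equations.}
If there are no advected parameters, then $\cA=\R$, in degree zero.

\begin{cor}
Without advected parameters, every variational model in dimension $n\ge2$ is a basic
Euler--Poincar\'e expression. For $n=1$, every variational model is
$\EP(\ell)+\kappa\,u_{xxx}$ for a unique constant $\kappa$.
\end{cor}

So the example in \S1 is the only one of its kind. In particular, a local variational
dispersion term for the compressible Camassa--Holm equations in two or more
dimensions can always be absorbed in the reduced Lagrangian. This case of the theorem
agrees with the known local cohomology of vector fields (Williams [2024]).

\paragraph{Gas dynamics and elasticity.}
Let $a=(\rho,b,S)$, with one scalar $b$, the specific entropy.

\begin{cor}\label{gas}
If $n\ge3$, every variational model in these variables is
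\[
\EP(\ell)-\nabla\big(\rho f(b)\big)=\EP\big(\ell-f(b)\,\rho\log\rho\big)
\]
for a unique function $f$. If $S$ is absent, the circulation of $m/\rho$ is conserved
around every material loop on which $b$ is constant. If $a=\rho$ alone, then in every
dimension each variational model has a reduced Lagrangian in $\cF^\infty$, and the
circulation is conserved around every material loop.
\end{cor}

\pf In degrees at most $n$, the advected forms are $f(b)$, $f(b)\,db$ and
$f(b)\rho\,d^nx$. For $n\ge3$ this gives $\cA^{n-1}=0$, so $\beta=d\alpha=0$. If
$a=\rho$, then $d\cA^{n-2}=0$ for every $n$. The statements about circulation follow
from Theorem \ref{kn}, since
\[
\frac1\rho\,\frac{\delta\bar\ell}{\delta a}\diamond a
=d\,\frac{\delta\bar\ell}{\delta\rho}-\frac1\rho\frac{\delta\bar\ell}{\delta b}\,db
\]
when $a=(\rho,b)$. \eop

The restriction on the dimension is sharp. For $n=2$ we may take $\alpha=f(b)$, so
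that $Z=(\partial_2f(b),-\partial_1f(b))$. If $f$ is not constant, Theorem \ref{pos}
shows that the planar model $\EP(\ell)+\ff_\alpha$ is variational but has no local
reduced Lagrangian.

\paragraph{Magnetohydrodynamics.}
Let $n=3$ and $a=(\rho,b,A,S)$, where $A$ is the magnetic potential and
$B=\operatorname{curl}A$.

\begin{cor}\label{mhd}
Every variational model that depends on $A$ only through $B$ has the form
\begin{equation}\label{billig}
E_i=\EP(\bar\ell)_i+\kappa\,\partial_j\big(B\cdot\nabla\,\partial_iu^j\big),
\end{equation}
with $\bar\ell\in\cF^\infty$ and a unique constant $\kappa$. The last term is the
Euler--Lagrange expression of
\[
\frac\kappa2\iint\Big(B_0^k\tr(\Gamma_t\Gamma_k)
-\epsilon^{jkl}(A_0)_l\tr(\Gamma_t\Gamma_j\Gamma_k)\Big)\,d^3X\,dt .
\]
If $\kappa\ne0$, the model has no reduced Lagrangian in $\cF^\infty$, even among those
that depend on $A$ itself.
\end{cor}

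\pf Here $\cA^1$ consists of the forms $f(b)A+g(b)\,db$, so $d\alpha=d(f(b)A)$.
Adjoin a second advected scalar $\chi$. The substitution $A\to A+d\chi$ commutes with
advection and with the variations (\ref{lin}). It leaves $E$ unchanged, and so turns
(\ref{normal}) into a second decomposition of $E$ in the enlarged set of variables.
By uniqueness, $d(f(b)\,d\chi)=0$. So $f$ is a constant $\kappa$, and $Z=\kappa B$.
The rest follows from (\ref{v3}) and Theorem \ref{pos}. \eop

On divergence free velocities, the last term of (\ref{billig}) reduces to
$\kappa\,\partial_jB^k\,\partial_k\partial_iu^j$. This is the force that Billig
[2005] obtained from an abelian extension of the Lie algebra of divergence free
vector fields. Corollary \ref{mhd} gives its compressible form a local Hamilton
principle. It also shows that, in the class considered here, this is the only
variational term of three dimensional MHD that lies outside the Euler--Poincar\'e
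framework.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{section}{1}
\setcounter{thm}{0}
\renewcommand{\thesection}{\Alph{section}}

\paragraph{Domains with Topology.}
We now drop the assumption on $H^1(\cD)$ and $H^2(\cD)$, so that periodic domains are
included. Choose closed forms $\vartheta_r$ and
$\varpi_s=\frac12(\varpi_s)_{jk}\,dx^j\wedge dx^k$ whose classes are bases of these
two spaces.

\begin{thm}
An expression $E$ with components in $\cF$ satisfies {\rm(\ref{helm})} if and only if
\begin{align*}
E_i={}&\big(\EP(\ell)+\ff_p+\ff_\beta+\ff_\alpha\big)_i
+\sum_rQ_r\,(\vartheta_r)_i+\sum_sQ'_s\,(\varpi_s)_{ik}u^k\\
&-\sum_r\Big(\partial_i\big(Q''_r\,\vartheta_r\cdot u\big)+Q''_r\,(\vartheta_r)_i\dv u\Big),
\end{align*}
where $\ell,p,\beta,\alpha$ are as before and $Q_r$, $Q'_s$, $Q''_r$ are the
components of elements $q_r$, $q'_s$, $q''_r$ of $\cA^n$. The forms $p$, $\beta$,
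$d\alpha$ and $q''_r$ are unique, and $q_r$, $q'_s$ are unique modulo $d\cA^{n-1}$.
\end{thm}

\pf By Lemma \ref{kunneth} and Theorem \ref{coh}, the classes in $H^{n+2}(\cB,\ts)$
are represented by sums of (\ref{z}) and the cocycles
\[
\vartheta_r\,dt\,\hat q_r,\qquad \varpi_s\,\hat q'_s,\qquad \vartheta_r\,h_1\,\hat q''_r,
\]
with the stated uniqueness. Each of these contains the factor $\Theta$, and
$\theta^k\Theta=0$. So in $\vartheta_r$ and $\varpi_s$ we may replace $dx^k$ by
$u^kdt+\xi^k$. The components in $\cB^{1,n+1}$ are then $\vol$ times
\[
Q_r\,\vartheta_r\cdot\xi,\qquad Q'_s\,(\varpi_s)_{jk}\,\xi^ju^k,\qquad
Q''_r\big((\vartheta_r\cdot u)\dv\xi-(\vartheta_r\cdot\xi)\dv u\big).
\]
Existence and uniqueness now follow as in \S3. Conversely, if $e_1$ is the component
in $\cB^{1,n+1}$ of an $\ts$-cocycle, then $se_1$ is $d$-exact, and this gives
(\ref{helm}). \eop

For $q_r$ and $q'_s$ proportional to the mass density, the first two sums are a body
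force without a global potential and a Coriolis force without a global vector
potential. Uniform gravity and uniform rotation on a torus are examples.

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{description}

\item Alekseev, A. and S. Shatashvili [1989] Path integral quantization of the
coadjoint orbits of the Virasoro group and 2-d gravity, {\it Nucl. Phys. B\/}
{\bf 323}, 719--733.

\item Anderson, I.M. [1988] Aspects of the inverse problem to the calculus of
variations, {\it Arch. Math. (Brno)\/} {\bf 24}, 181--202.

\item Anderson, I.M. and J. Pohjanpelto [1995] On the cohomology of invariant
variational bicomplexes, {\it Acta Appl. Math.\/} {\bf 41}, 3--19.

\item Arnold, V.I. [1966] Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de
dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits,
{\it Ann. Inst. Fourier\/} {\bf 16}, 319--361.

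\item Barnich, G., F. Brandt and M. Henneaux [2000] Local BRST cohomology in gauge
theories, {\it Phys. Rep.\/} {\bf 338}, 439--569.

\item Billig, Y. [2003] Abelian extensions of the group of diffeomorphisms of a
torus, {\it Lett. Math. Phys.\/} {\bf 64}, 155--169.

\item Billig, Y. [2005] Magnetic hydrodynamics with asymmetric stress tensor,
{\it J. Math. Phys.\/} {\bf 46}, 043101.

\item Billig, Y. and K.-H. Neeb [2008] On the cohomology of vector fields on
parallelizable manifolds, {\it Ann. Inst. Fourier\/} {\bf 58}, 1937--1982.

\item Bott, R. and L.W. Tu [1982] {\it Differential Forms in Algebraic Topology\/},
Springer-Verlag.

\item Brandt, F., N. Dragon and M. Kreuzer [1990] The gravitational anomalies,
{\it Nucl. Phys. B\/} {\bf 340}, 187--224.

\item Chern, S.-S. and J. Simons [1974] Characteristic forms and geometric
invariants, {\it Ann. Math.\/} {\bf 99}, 48--69.

\item Crampin, M. and T. Mestdag [2008] The inverse problem for invariant Lagrangians
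on a Lie group, {\it J. Lie Theory\/} {\bf 18}, 471--502.

\item Delacr\'etaz, L.V., A. Nicolis, R. Penco and R.A. Rosen [2015] Wess--Zumino
terms for relativistic fluids, superfluids, solids, and supersolids,
{\it Phys. Rev. Lett.\/} {\bf 114}, 091601.

\item Dubovsky, S., L. Hui and A. Nicolis [2014] Effective field theory for
hydrodynamics: Wess--Zumino term and anomalies in two spacetime dimensions,
{\it Phys. Rev. D\/} {\bf 89}, 045016.

\item Eswara Rao, S. and R.V. Moody [1994] Vertex representations for $N$-toroidal
Lie algebras and a generalization of the Virasoro algebra,
{\it Comm. Math. Phys.\/} {\bf 159}, 239--264.

\item Fuks, D.B. [1986] {\it Cohomology of Infinite-Dimensional Lie Algebras\/},
Consultants Bureau.

\item Gelfand, I.M. and D.B. Fuks [1970] Cohomology of the Lie algebra of formal
vector fields, {\it Math. USSR Izv.\/} {\bf 4}, 327--342.

\item Geracie, M. and D.T. Son [2014] Effective field theory for fluids: Hall
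viscosity from a Wess--Zumino--Witten term, arXiv:1402.1146.

\item Hochschild, G. and J.-P. Serre [1953] Cohomology of Lie algebras,
{\it Ann. Math.\/} {\bf 57}, 591--603.

\item Holm, D.D., J.E. Marsden and T.S. Ratiu [1998] The Euler--Poincar\'e equations
and semidirect products with applications to continuum theories,
{\it Adv. Math.\/} {\bf 137}, 1--81.

\item Larsson, T.A. [2000] Extensions of diffeomorphism and current algebras,
arXiv:math-ph/0002016.

\item L\'evy-Leblond, J.-M. [1969] Group-theoretical foundations of classical
mechanics: the Lagrangian gauge problem, {\it Comm. Math. Phys.\/} {\bf 12}, 64--79.

\item Olver, P.J. [1993] {\it Applications of Lie Groups to Differential
Equations\/}, Second Edition, Springer-Verlag.

\item Ovsienko, V.Y. and B.A. Khesin [1987] Korteweg--de Vries superequation as an
Euler equation, {\it Funct. Anal. Appl.\/} {\bf 21}, 329--331.

\item Poincar\'e, H. [1901] Sur une forme nouvelle des \'equations de la m\'ecanique,
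{\it C.R. Acad. Sci.\/} {\bf 132}, 369--371.

\item Weyl, H. [1939] {\it The Classical Groups\/}, Princeton University Press.

\item Williams, B.R. [2024] The local cohomology of vector fields, arXiv:2405.05174.

\item Witten, E. [1984] Non-abelian bosonization in two dimensions,
{\it Comm. Math. Phys.\/} {\bf 92}, 455--472.

\end{description}

\end{document}
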